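\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\IC{\mathbb{C}}
\def\E{\mathbb{E}}
\def\BH{\mathcal{B}(H)}
\def\K{\mathcal{K}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tgm}{tgm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{notation}[proposition]{Notation}

\begin{document}
\title{Matrix Norms and Weak Essential Norms\\ of Elementary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Timoney's formula for the matrix norms of an elementary operator
$T$ of length $\ell$ by finding exactly which ranks of states it requires.
The best constant in $\|T\|_{cb}\le C\|T\|_k$ is shown to equal
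$\sqrt{\ell/k}$ for $k\le\ell\le2k$, to be asymptotic to it as
$\ell/k\to\infty$, and always to lie within a factor $1.31$ of it.
A companion formula gives the distance from $T$ to the weakly compact
operators on any $C^*$-algebra, and we answer Timoney's question on weak
compactness.
\end{abstract}

Let $A$ be a $C^*$-algebra and let $Tx=\sum_{j=1}^\ell a_jxb_j$ be an
elementary operator on $A$, with coefficients in the multiplier algebra
$M(A)$. We say that $T$ has length at most $\ell$. Write $\|T\|_k$ for its
norm on $M_k(A)$, and $\|T\|_{cb}=\|T\|_\infty=\sup_k\|T\|_k$.
Timoney \cite{T07} expressed $\|T\|$ as a supremum of tracial geometric
means over pairs of equivalent pure states. His formula for $\|T\|_k$ uses
pairs of mixtures of $k$ such states. We ask which mixtures are needed, how
much is lost by using smaller ones, and what the formula measures when only
states vanishing on the compact elements are kept.

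On the first two questions, it is known that $\|T\|_{cb}=\|T\|_\ell$
\cite{T03} and that $\|T\|_{cb}\le\sqrt\ell\,\|T\|$ \cite{T07}.
Watrous \cite{W} gave another proof of the equality for matrix algebras,
by reducing the rank of each state separately. With the standard inequality
$\|T\|_{nk}\le n\|T\|_k$, these facts give
\[
\|T\|_{cb}\le\min(\sqrt\ell,\lceil\ell/k\rceil)\|T\|_k .
\]
Related constants have been studied for right module maps \cite{LT} and for
unital $k$-positive maps \cite{ADMPR}.

The third question concerns weak compactness. Mathieu \cite{M} characterised
it for $\ell=1$, and further results are in \cite[\S5.3]{AM}. Saksman and
Tylli \cite{ST} identified the weak essential norm of an elementary operator
on $\mathcal B(\ell^2)$ with the norm of the operator induced on the Calkin
algebra. Timoney characterised weak compactness on $\BH$ both through his
formula and through compactness of coefficients, and asked for an analogue
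on general $C^*$-algebras.

We show in Theorem~\ref{formula} that mixtures of $p$ and $q$ pure states
suffice, where $p^2+q^2\le\ell^2+1$, and that this range is optimal. In
Theorem~\ref{constants} we find that the best constant $C(\ell,k)$ comparing
$\|T\|_{cb}$ with $\|T\|_k$, for $k\le\ell$, satisfies
\[
\sqrt{\ell/k}\le C(\ell,k)\le
\min\left\{1.31\sqrt{\ell/k},\ \sqrt{\ell/k}+7(\ell/k)^{1/3}\right\}.
\]
For $k$ near $\sqrt\ell$ this lowers the earlier bound from order
$\ell^{1/2}$ to the correct order $\ell^{1/4}$. The left inequality is an
equality when $\ell\le2k$; we have not proved equality for all $k$ and $\ell$.
We also determine, up to an absolute factor, the best constant comparing
any two of the norms $\|T\|_k$.

Theorem~\ref{weak} is the formula for the weak essential norm. It extends the
analytic part of Timoney's characterisation to every $C^*$-algebra.
Example~\ref{counter} shows that the part about coefficients fails, even for
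$\ell=1$. Numbered references to \cite{T07} follow the arXiv version.

\section{The algebra $\BH$}

In this section $Tx=\sum_{j=1}^\ell a_jxb_j$ acts on $\BH$.

\begin{notation}
We let $T$ act entrywise on $M_{p,q}(\BH)$ and denote its norm there by
$\|T\|_{p,q}$. Passing to $x\mapsto T(x^*)^*$ interchanges $p$ and $q$
without changing the length. The trace and Hilbert--Schmidt norms are
$\|\cdot\|_1$ and $\|\cdot\|_2$, and
$(\xi\otimes\eta^*)\theta=\langle\theta,\eta\rangle\xi$. As in \cite{T07}, put
\[
\tgm(X,Y)=\trace\sqrt{X^{1/2}YX^{1/2}}=\|X^{1/2}Y^{1/2}\|_1
\]
for positive semidefinite matrices $X,Y$. For $\xi\in H^p$ and $\eta\in H^q$ put
\[
Q(\mathbf a^*,\xi)=(\langle a_j^*\xi,a_i^*\xi\rangle)_{i,j=1}^\ell,\qquad
Q(\mathbf b,\eta)=(\langle b_j\eta,b_i\eta\rangle)_{i,j=1}^\ell,
\]
where the coefficients act coordinatewise.
\end{notation}

We start from the rectangular form of \cite[Theorem 1.4]{T07}.

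\begin{lemma}\label{basic}
The functional $x\mapsto\langle(Tx)\eta,\xi\rangle$ on $M_{p,q}(\BH)$ has norm
$\tgm(Q(\mathbf a^*,\xi),Q(\mathbf b,\eta))$. Hence $\|T\|_{p,q}$ is the
supremum of this quantity over unit vectors. It is also the supremum of
$\|Tx\|$ over finite rank $x$ with $\|x\|\le1$ and $\|x\|_2^2\le\ell$.
\end{lemma}

\begin{proof}
The functional is $x\mapsto\trace(xz^*)$, where
\begin{equation}\label{z}
z=\sum_{j=1}^\ell(a_j^*\xi)\otimes(b_j\eta)^*=UV^*
\end{equation}
and $U,V$ send the $j$th basis vector of $\IC^\ell$ to $a_j^*\xi$, $b_j\eta$.
Since $U^*U=Q(\mathbf a^*,\xi)$ and $V^*V=Q(\mathbf b,\eta)$, polar
decomposition shows that $\|z\|_1$ has the stated value. The norm is attained
at the polar part of $z$, a partial isometry of rank at most $\ell$.
\end{proof}

The next proof uses the extreme point count of Barvinok and Pataki
\cite{B,Pat}, as does \cite{W}. We apply it to both states at once.

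\begin{theorem}\label{rank}
For all $m,n\ge1$,
\[
\|T\|_{m,n}=\max\{\|T\|_{p,q}:1\le p\le m,\ 1\le q\le n,\
p^2+q^2\le\ell^2+1\}.
\]
\end{theorem}

\begin{proof}
Only $\le$ needs proof. For $\varepsilon\ge0$ and finite rank operators
$\rho,\sigma$ on $H$, set
\begin{align*}
\Phi_\varepsilon(\rho)&=(\trace\rho a_ia_j^*)_{i,j}+\varepsilon(\trace\rho)I_\ell,\\
\Psi_\varepsilon(\sigma)&=(\trace\sigma b_i^*b_j)_{i,j}+\varepsilon(\trace\sigma)I_\ell .
\end{align*}
By Lemma~\ref{basic}, $\|T\|_{m,n}$ is the supremum of
$\tgm(\Phi_0(\rho),\Psi_0(\sigma))$ over positive $\rho,\sigma$ of trace one
and ranks at most $m,n$. Fix such a pair and $\varepsilon>0$. The matrices
$X=\Phi_\varepsilon(\rho)$ and $Y=\Psi_\varepsilon(\sigma)$ are invertible, and
\[
S=X^{-1/2}(X^{1/2}YX^{1/2})^{1/2}X^{-1/2}
\]
is positive definite with $Y=SXS$. For every $Z\ge0$ we have
$Z^{1/2}SZSZ^{1/2}=(Z^{1/2}SZ^{1/2})^2$, so $\tgm(Z,SZS)=\trace(SZ)$.

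Consider the pairs $(\rho',\sigma')$ of positive operators, supported on the
ranges of $\rho$ and $\sigma$ respectively, such that
\begin{equation}\label{constraints}
\Psi_\varepsilon(\sigma')=S\Phi_\varepsilon(\rho')S,\qquad
\trace\rho'+\trace\sigma'=2 .
\end{equation}
They form a compact convex set containing $(\rho,\sigma)$. On this set
$\tgm(\Phi_\varepsilon(\rho'),\Psi_\varepsilon(\sigma'))
=\trace S\Phi_\varepsilon(\rho')$ is affine, so it is maximal at an extreme
point $(\rho',\sigma')$. Let $p\le m$ and $q\le n$ be the ranks there. Both
are nonzero by \eqref{constraints}.

The pairs of hermitian operators on the ranges of $\rho'$ and $\sigma'$ form
a real space of dimension $p^2+q^2$, while \eqref{constraints} consists of
$\ell^2+1$ real equations. If $p^2+q^2>\ell^2+1$, a small nonzero solution of
the homogeneous equations could be both added to and subtracted from
$(\rho',\sigma')$, contrary to extremality. Thus $p^2+q^2\le\ell^2+1$.

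Normalising $\rho'$ and $\sigma'$ to have trace one divides the mean by
$(\trace\rho'\trace\sigma')^{1/2}\le1$. Finally let $\varepsilon\to0$, using
uniform continuity of $\tgm$ on bounded sets.
\end{proof}

\begin{example}\label{optimal}
Suppose $p^2+q^2\le\ell^2+1$. We construct $T$ of length at most $\ell$ on a
matrix algebra such that
\[
\|T\|_{m,n}=\|T\|_{cb}\iff m\ge p\text{ and }n\ge q .
\]
Since $(p^2-1)+(q^2-1)\le\ell^2-1$, there are injective real linear maps
$L_1,L_2$ from the traceless hermitian parts of $M_p,M_q$ into that of
$M_\ell$ whose ranges meet only in $0$. Extend them complex linearly with
$L_i(I)=0$. For small $\varepsilon>0$ the trace preserving maps
\[
\Phi(\rho)=\frac{\trace\rho}{\ell}I_\ell+\varepsilon L_1(\rho),\qquad
\Psi(\sigma)=\frac{\trace\sigma}{\ell}I_\ell+\varepsilon L_2(\sigma)
\]
have positive definite Choi matrices, so they are completely positive.

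Write $\Phi(\rho)=\sum_sK_s\rho K_s^*$ and take $H=\IC^N$ with $N$ large.
Define $a_j^*\xi=((K_s\xi_0)_j)_s$, padded with zeros, where $\xi_0$ consists
of the first $p$ coordinates of $\xi$. Then
$Q(\mathbf a^*,\xi)=\Phi(\xi_0\otimes\xi_0^*)^t$. Define the $b_j$ from $\Psi$
in the same way. Now $\|T\|_{m,n}$ is the maximum of
$\tgm(\Phi(\rho),\Psi(\sigma))$ over positive $\rho\in M_p$, $\sigma\in M_q$
of trace at most one and ranks at most $m,n$. By the Cauchy--Schwarz
inequality this mean is at most $1$, with equality exactly when both traces
are $1$ and $\Phi(\rho)=\Psi(\sigma)$. That happens exactly for $\rho=I_p/p$
and $\sigma=I_q/q$.
\end{example}

We turn to comparing different matrix sizes. For a finite rank
$x=(x_{st})\in M_{p,q}(\BH)$ put
\[
r(x)=\sum_{s,t}x_{st}x_{st}^*,\qquad c(x)=\sum_{s,t}x_{st}^*x_{st}.
\]
These are the sums of the diagonal entries of $xx^*$ and $x^*x$, and each has
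trace $\|x\|_2^2$. The entries of $x$ are supported on a finite dimensional
subspace $H_0$, and all matrices constructed from $x$ below have entries in
$\mathcal B(H_0)$.

We need Haagerup's little Grothendieck inequality (\cite[Appendix]{H}, or
\cite[Theorem 8.1]{P}). If $L$ is a bounded linear map from a $C^*$-algebra to
a Hilbert space, then
\begin{equation}\label{GT}
\sum_i\|Ly_i\|^2\le\|L\|^2
\Big(\Big\|\sum_iy_i^*y_i\Big\|+\Big\|\sum_iy_iy_i^*\Big\|\Big).
\end{equation}

\begin{lemma}\label{tools}
\begin{enumerate}[(i)]
\item Let $k\le q$ and let $V\colon\IC^k\to\IC^q$ be a uniformly distributed
isometry. For $x\in M_{p,q}(\BH)$ we have
$\|Tx\|^2\le(q/k)\,\E\|T(xV)\|^2$. Consequently, for all $p,q,k$,
\begin{equation}\label{average}
\|T\|_{p,q}^2\le\max(1,p/k)\max(1,q/k)\|T\|_k^2 .
\end{equation}
\item For finite rank $y\in M_{p,k}(\BH)$,
\[
\|Ty\|^2\le\|T\|_k^2\big(\|y\|^2+\|r(y)\|/k\big).
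\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is standard averaging (compare \cite{LT}). As $\E VV^*=(k/q)I$, we have
$(Tx)(Tx)^*=(q/k)\E\,T(xV)T(xV)^*$. Applying the result to both columns and
rows gives \eqref{average}.

(ii) Let $y_{is}\in M_k(\BH)$ have as its $i$th row $k^{-1/2}$ times the $s$th
row of $y$, and have its other rows zero. Then $\sum y_{is}^*y_{is}=y^*y$ and
$\sum y_{is}y_{is}^*=k^{-1}I_k\otimes r(y)$. For a unit vector $\eta\in H^k$ we
have $\sum\|(Ty_{is})\eta\|^2=\|(Ty)\eta\|^2$. Apply \eqref{GT} to the map
$x\mapsto(Tx)\eta$ on $M_k(\BH)$.
\end{proof}

To reach the optimal leading constant we use random columns and truncate
them, a device taken from the proofs of noncommutative Khintchine inequalities
in \cite{HM}. Let $G$ be a $q\times k$ matrix with independent entries,
uniformly distributed on the unit circle. For a bounded random $p\times k$
operator matrix $y$ put $\mathcal Ry=k^{-1}\E\,yG^*$. Then $\mathcal R(xG)=x$
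and $T\mathcal Ry=\mathcal RTy$. Expanding
$\E(y-(\mathcal Ry)G)(y-(\mathcal Ry)G)^*\ge0$ gives
\begin{equation}\label{bessel}
(\mathcal Ry)(\mathcal Ry)^*\le k^{-1}\E\,yy^*.
\end{equation}

Given $x$ and $\lambda>0$, let $w=xG$, and obtain $y$ from $w$ by replacing each
singular value $t$ by $\min(t,\lambda)$. We call
\[
x=\mathcal Ry+x',\qquad x'=\mathcal R(w-y),
\]
the \emph{splitting of $x$ at level $\lambda$}. Since $yy^*\le ww^*$, we have
$r(y)\le r(w)$. If $\|T\|_k\le1$, then \eqref{bessel} for $Ty$ and
Lemma~\ref{tools}(ii) give
\begin{equation}\label{mainterm}
\|T\mathcal Ry\|^2\le\frac1k\Big(\lambda^2+\frac1k\E\|r(w)\|\Big).
\end{equation}

\begin{lemma}\label{crude}
If $\|T\|_k\le1$ and $x\in M_{p,q}(\BH)$ has finite rank, then
$\|Tx\|^2\le5(\|x\|^2+\|x\|_2^2/k)$.
\end{lemma}

\begin{proof}
Put $\nu(x)^2=k\|x\|^2+\|x\|_2^2$ and split $x\ne0$ at level
$\lambda=\nu(x)/2$. The off-diagonal entries of $GG^*$ are mutually orthogonal
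random variables of mean zero and variance $k$, and its diagonal entries
equal $k$. So, with $\Sigma=x^*x$,
\[
\E\,GG^*\Sigma GG^*
=k^2\Sigma+k\,\mathrm{diag}_t\Big(\sum_{s\ne t}\Sigma_{ss}\Big)
\le k\nu(x)^2I .
\]
Thus $\E(ww^*)^2\le k\nu(x)^2xx^*$. Since $(t-\lambda)_+\le t^2/(4\lambda)$,
inequality \eqref{bessel} yields
\[
x'x'^*\le\frac{\E(ww^*)^2}{16k\lambda^2}\le\frac14xx^*,
\]
so $\nu(x')\le\nu(x)/2$. Also $\E\|r(w)\|\le\E\|w\|_2^2=k\|x\|_2^2$, and
\eqref{mainterm} gives $\|T\mathcal Ry\|\le\frac12\sqrt{5/k}\,\nu(x)$. Repeat
the argument with $x'$ and sum the geometric series.
\end{proof}

\begin{proposition}\label{asymptotic}
Let $2\le k\le\ell$ and $\|T\|_k\le1$. If $x\in M_{p,q}(\BH)$ has finite rank,
$\|x\|\le1$ and $\|x\|_2^2\le\ell$, then
$\|Tx\|\le\sqrt{\ell/k}+7(\ell/k)^{1/3}$.
\end{proposition}

\begin{proof}
Put $d=(\ell/k)^{1/3}\ge1$. Let $e$ and $f$ be the spectral projections of
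$r(x)$ and $c(x)$ for the interval $(\ell/d,\infty)$. Each has rank at most
$d$. Multiplying entrywise, write
\[
x=exf+u+v,\qquad u=(1-e)xf,\qquad v=x(1-f).
\]
Passing to adjoints if necessary, we may assume
$\|(1-e)xf\|_2\le\|ex(1-f)\|_2$. Then
\begin{equation}\label{uv}
\|u\|_2\le\|v\|_2,\quad \|u\|_2^2+\|v\|_2^2\le\ell,\quad
\|r(u)\|\le\ell/d,\quad\|c(v)\|\le\ell/d .
\end{equation}
Multiplying $x$ on the right by a scalar unitary matrix does not change
$\|Tx\|$, $r(x)$ or $c(x)$. So we may also assume that the $q$ columns of $v$
are orthogonal in the Hilbert--Schmidt inner product.

\emph{The corner $exf$.} Choose orthonormal bases $(\theta_i)$ of $eH$ and
$(\zeta_j)$ of $fH$. Write $exf=\sum\gamma_{ij}\otimes E_{ij}$, with
$\gamma_{ij}\in M_{p,q}$ and $E_{ij}=\theta_i\otimes\zeta_j^*$. Each block row
$(\gamma_{ij})_j$ is a contraction, so $\|\sum\gamma_{ij}\gamma_{ij}^*\|\le d$.
By \eqref{GT}, $\|\sum(TE_{ij})^*(TE_{ij})\|\le2d$. Hence
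\begin{equation}\label{corner}
\|T(exf)\|\le\sqrt2\,d .
\end{equation}

\emph{The main term.} Let $x_0=u+v$. Then $x_0x_0^*=uu^*+vv^*\le2$ and
$\|x_0\|_2^2\le\ell$. The diagonal blocks of the positive operator $c(x_0)$
relative to $f$ are $c(u)$ and $c(v)$, so
\[
\|c(x_0)\|\le\lambda^2,\qquad\text{where }\lambda^2=\|u\|_2^2+\ell/d .
\]
Take the splitting $x_0=\mathcal Ry+x'$ at level $\lambda$, with $w=x_0G$.
If $g_1,\dots,g_k$ are the columns of $G$, then
$r(w)=\sum_i(r(ug_i)+r(vg_i))$. Pair $r(ug_i)$ with $r(vg_{i+1})$, cyclically.
As $k\ge2$, this gives
\[
k^{-1}\E\|r(w)\|\le\E\|X+Y\|,\qquad X=r(ug_1),\quad Y=r(vg_2),
\]
where $X$ and $Y$ are independent. Separating the diagonal and off-diagonal
parts of $[X^{1/2}\ Y^{1/2}]^*[X^{1/2}\ Y^{1/2}]$ gives the familiar bound
\[
\|X+Y\|\le\max(\|X\|,\|Y\|)+\|X^{1/2}Y^{1/2}\| .
\]
By independence and \eqref{uv},
\[
\E\|X^{1/2}Y^{1/2}\|^2\le\E\trace XY=\trace r(u)r(v)\le\ell^2/d .
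\]
Orthogonality of the columns of $v$ gives $\trace Y=\|v\|_2^2$ identically.
Further, $\trace X=\langle Kg_1,g_1\rangle$, where $K_{st}=\trace((u^*u)_{st})$.
We have $0\le K\le d$ because $u^*u\le I_q\otimes f$. So $\trace X$ has mean
$\|u\|_2^2\le\|v\|_2^2$ and variance at most
$\trace K^2\le d\ell\le(\ell/d)^2$. It follows that
\[
\E\|X+Y\|\le\|v\|_2^2+\ell/d+\ell/\sqrt d .
\]
By \eqref{mainterm} and \eqref{uv},
\begin{equation}\label{bulk}
\|T\mathcal Ry\|\le d^{3/2}(1+3/\sqrt d)^{1/2}\le d^{3/2}+\tfrac32d .
\end{equation}

\emph{The remainder.} Since $(w-y)(w-y)^*\le ww^*$, inequality \eqref{bessel}
gives $\|x'\|^2\le\|x_0\|^2\le2$. The mean of $w^*w$ is
$I_k\otimes c(x_0)\le\lambda^2$. Using
$(t-\lambda)_+\le(t^2-\lambda^2)_+/(2\lambda)$ and testing on an eigenbasis of
$w^*w$, we get
\[
\|w-y\|_2^2\le\frac1{4\lambda^2}\|w^*w-I_k\otimes c(x_0)\|_2^2 .
\]
The $(i,j)$ entry of $w^*w$ is $\sum_{s,t}\bar G_{si}G_{tj}(x_0^*x_0)_{st}$, and
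the nonconstant scalar coefficients in this sum are orthonormal. Therefore
\[
\E\|w^*w-I_k\otimes c(x_0)\|_2^2\le k^2\|x_0^*x_0\|_2^2\le2k^2\ell .
\]
Taking traces in \eqref{bessel} and using $\lambda^2\ge\ell/d$, we find
$\|x'\|_2^2\le kd/2$. By Lemma~\ref{crude},
$\|Tx'\|\le\sqrt{5(2+d/2)}\le4d$. Adding \eqref{corner} and \eqref{bulk}
completes the proof.
\end{proof}

\begin{theorem}\label{upper}
Let $1\le k\le m\le\ell$ and $\|T\|_k\le1$. Then
\begin{enumerate}[(i)]
\item $\|T\|_{cb}^2\le\ell/k$ if $\ell\le2k$;
\item $\|T\|_{cb}^2\le\frac{12}7\,\ell/k$;
\item $\|T\|_{cb}\le\sqrt{\ell/k}+7(\ell/k)^{1/3}$;
\item $\|T\|_m^2\le3m/k+4\ell/k^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=1$, parts (i)--(iii) follow from $\|T\|_{cb}\le\sqrt\ell\,\|T\|$
\cite[Corollary 2.4]{T07}. Suppose $k\ge2$. Part (iii) follows from
Lemma~\ref{basic} and Proposition~\ref{asymptotic}.

By Theorem~\ref{rank} and symmetry we may assume $\|T\|_{cb}=\|T\|_{p,q}$, where
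$q\le p\le\ell$ and $p^2+q^2\le\ell^2+1$. If $q\le k$, then \eqref{average} gives
$\|T\|_{cb}^2\le\ell/k$. So let $q>k$.

If $\ell\le2k$, then $2pq\le\ell^2+1\le2k\ell+1$, and hence $pq\le k\ell$. By
\eqref{average}, $\|T\|_{cb}^2\le pq/k^2\le\ell/k$. This proves (i).

If $\ell>2k$, then $\ell\ge5$, and $2q^2\le\ell^2+1$ implies $q\le5\ell/7$.
(For $\ell\ge7$ this is immediate; for $\ell=5,6$ we have $q\le3,4$.) For $x$ as
in Lemma~\ref{basic}, the two parts of Lemma~\ref{tools} give
\begin{equation}\label{twostep}
\|Tx\|^2\le\frac qk\Big(1+\frac1k\E\|r(xV)\|\Big).
\end{equation}
As $\E\trace r(xV)\le k\ell/q$, the right side is at most $(q+\ell)/k$. This
proves (ii).

For (iv) we use \eqref{twostep} with $p=q=m$ and any $k\ge1$. Put $R=r(xV)$
and $(t)_k=t(t+1)\cdots(t+k-1)$. For $\zeta\in H_0$ we can write
$\langle R\zeta,\zeta\rangle=\trace(VV^*M_\zeta)$, where $M_\zeta\in M_m$ is
positive with trace $\langle r(x)\zeta,\zeta\rangle$. For a unit vector
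$\theta\in\IC^m$, the beta variable $\|V^*\theta\|^2$ has $k$th moment
$(k)_k/(m)_k$. Diagonalising $M_\zeta$ and using convexity,
\[
\E\langle R\zeta,\zeta\rangle^k\le(k)_k\,m^{-k}\langle r(x)\zeta,\zeta\rangle^k .
\]
The integral of $\langle R\zeta,\zeta\rangle^k$ against standard complex
Gaussian measure on $H_0$ is $k!\,h_k(R)$, where $h_k$ is the complete
homogeneous symmetric polynomial of degree $k$ in the eigenvalues. Thus
\[
\E\|R\|^k\le\E\,h_k(R)\le(k)_k\,m^{-k}h_k(r(x)).
\]
Since $\|r(x)\|\le m$ and $\trace r(x)\le\ell$, we have
$\trace r(x)^j\le(\ell/m)m^j$. So the series
$\sum_nh_n(r(x))t^n=\exp\sum_{j\ge1}t^j\trace(r(x)^j)/j$ is dominated
coefficientwise by $(1-mt)^{-\ell/m}$, and
$h_k(r(x))\le m^k(\ell/m)_k/k!$. Finally $(k)_k/k!\le4^k$ and
$(\ell/m)_k\le(\ell/m+k/2)^k$. Hence $\E\|R\|\le4\ell/m+2k$, and
\eqref{twostep} gives (iv).
\end{proof}

\section{Arbitrary $C^*$-algebras}

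Now let $T$ act on a $C^*$-algebra $A$. Let $\widehat A$ be a set of
representatives of the irreducible representations of $A$, each extended to
$M(A)$. For $\pi\in\widehat A$, let $T_\pi$ be the operator on
$\mathcal B(H_\pi)$ with coefficients $\pi(a_j)$, $\pi(b_j)$. The sum of these
representations is faithful, so the Kaplansky density theorem gives
\begin{equation}\label{local}
\|T\|_{p,q}=\sup_{\pi\in\widehat A}\|T_\pi\|_{p,q}.
\end{equation}

\begin{notation}
For states $\phi_1,\phi_2$ of $M(A)$ put
\[
f_T(\phi_1,\phi_2)
=\tgm\big((\phi_1(a_ia_j^*))_{i,j},\,(\phi_2(b_i^*b_j))_{i,j}\big).
\]
This function is jointly weak* continuous. States of $A$ are extended
canonically to $M(A)$. As in \cite{T07}, $F_p(A)$ is the set of convex
combinations of at most $p$ equivalent pure states of $A$, and
$\phi_1\asymp\phi_2$ means that all the pure states involved in $\phi_1$ and
$\phi_2$ are equivalent.
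\end{notation}

\begin{theorem}\label{formula}
If $T$ has length at most $\ell$ and $1\le k\le\infty$, then
\[
\|T\|_k=\max_{\substack{1\le p,q\le k\\ p^2+q^2\le\ell^2+1}}
\sup\{f_T(\phi_1,\phi_2):\phi_1\in F_p(A),\ \phi_2\in F_q(A),\
\phi_1\asymp\phi_2\}.
\]
For each pair $(p,q)$ in this range there is an operator of length at most
$\ell$ for which the supremum over $F_m(A)\times F_n(A)$ falls short of
$\|T\|_k$ whenever $m<p$ or $n<q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic} and \eqref{local}, the inner supremum is $\|T\|_{p,q}$.
Apply Theorem~\ref{rank} to each $T_\pi$. The last assertion is
Example~\ref{optimal}.
\end{proof}

For instance, when $\ell=2$ one of the two states can always be taken pure.

For $1\le k\le m\le\ell$, let $C(\ell,k,m)$ be the least constant $C$ such that
$\|T\|_m\le C\|T\|_k$ for all $A$ and all $T$ of length at most $\ell$. The
constant for $\|T\|_{cb}$ is $C(\ell,k)=C(\ell,k,\ell)$.

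\begin{theorem}\label{constants}
Let $1\le k\le m\le\ell$.
\begin{enumerate}[(i)]
\item We have
\[
1\le\frac{C(\ell,k)}{\sqrt{\ell/k}}\le
\min\left\{\sqrt{12/7},\ 1+7(k/\ell)^{1/6}\right\},
\]
and $C(\ell,k)=\sqrt{\ell/k}$ when $\ell\le2k$.
\item With $D=\max\{\sqrt{m/k},\ \min(m,\sqrt\ell)/k\}$,
\[
D/\sqrt2\le C(\ell,k,m)\le\sqrt7\,D .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{local} and Theorem~\ref{upper}. In (ii),
when $\ell>m^2$, use \eqref{average} instead.

For the lower bounds take the rectangular transposition
$Tx=\sum_{i\le p,\,j\le q}e_{ij}xe_{ij}$, where the $e_{ij}$ are matrix units.
It has length at most $pq$. At level $k$ the two matrices in
Lemma~\ref{basic} are $\rho\otimes I_q$ and $I_p\otimes\sigma$, with
$\rho\in M_p$ and $\sigma\in M_q$ positive, of rank at most $k$ and trace at
most one. All such pairs of trace one occur. The mean is
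$\trace\sqrt\rho\,\trace\sqrt\sigma$, so
\begin{equation}\label{transpose}
\|T\|_k^2=\min(k,p)\min(k,q).
\end{equation}
For (i) take $(p,q)=(\ell,1)$, as in \cite[Example 2.5]{T07}. For (ii) take
$p=m$ and $q=\min(m,\lfloor\ell/m\rfloor)$. Then
$\|T\|_m^2/\|T\|_k^2=\max(m/k,mq/k^2)\ge D^2/2$.
\end{proof}

\begin{example}
It is asked in \cite[Example 2.5]{T07} which sequences $t_k=\|T\|_k$ occur.
When the length is not prescribed, they are exactly the nonnegative,
nondecreasing, eventually constant sequences for which $t_k/k$ is
nonincreasing. Necessity follows from \eqref{average}, \eqref{local} and
$\|T\|_{cb}=\|T\|_\ell$. Conversely, suppose $t_k$ is constant for $k\ge N$.
Let $T$ be the direct sum, over $n\le N$, of $t_n/n$ times the transposition
on $M_n$. By \eqref{transpose}, $\|T\|_k=\max_{n\le N}t_n\min(k,n)/n=t_k$.
\end{example}

\section{Weakly compact elementary operators}

Let $\|T\|_w$ denote the distance from $T$ to the weakly compact operators on
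$A$. We regard $M(A)$ as acting on $H_a=\bigoplus_{\pi\in\widehat A}H_\pi$, and
$\prod_\pi\mathcal B(H_\pi)$ as the atomic summand of $A^{**}$.

We use the following standard facts about the ideal $\K(A)$ of compact elements
(see \cite{Y} and \cite[\S1.2]{AM}). It equals $A\cap\K(H_a)$. It is the $c_0$
direct sum of the algebras $\K(H_\pi)$ over those $\pi$ that do not annihilate
it. Left and right multiplications by its elements are weakly compact.
Moreover $M(A)\cap\K(H_a)=\K(A)$, because a multiplier that is compact on
$H_a$ is the norm limit of its products with an approximate unit of $A$.

Call $(\xi,\eta)$ \emph{admissible} if $\xi$ and $\eta$ are unit vectors in the
same $H_\pi$. The vector states $(\omega_\xi,\omega_\eta)$ are then the pairs of
equivalent pure states, and \cite[Theorem 2.1]{T07} says that $\|T\|$ is the
maximum of $f_T$ on their weak* closure among pairs of states of $M(A)$. Let
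$\Omega(A)$ consist of the pairs in that closure for which both states vanish
on $\K(A)$.

\begin{lemma}\label{null}
The set $\Omega(A)$ consists exactly of the limits of nets
$(\omega_{\xi_\alpha},\omega_{\eta_\alpha})$, where the pairs
$(\xi_\alpha,\eta_\alpha)$ are admissible and $\xi_\alpha,\eta_\alpha\to0$
weakly in $H_a$.
\end{lemma}

\begin{proof}
The set $\Omega_0$ of these limits is closed, being the section at $(0,0)$ of
the closure of $\{(\omega_\xi,\omega_\eta,\xi,\eta)\}$. It lies in $\Omega(A)$
because $\K(A)$ acts compactly.

For the converse, take a net of admissible pairs, in spaces $H_{\pi_\alpha}$,
whose states converge to a point of $\Omega(A)$. After passing to a subnet,
either $\pi_\alpha$ eventually leaves every finite set or it has a constant
value $\pi$. In the first case the vectors are weakly null. They are also
weakly null in the second case if $\pi(\K(A))=\K(H_\pi)$. It remains to show
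that $(\omega_\xi,\omega_\eta)\in\Omega_0$ for all unit vectors
$\xi,\eta\in H_\pi$ when $\pi(\K(A))=0$.

Let $E$ be the compact set of limits of states $\omega_{\zeta_\alpha}$, where
$(\zeta_\alpha)$ is a weakly null net of unit vectors, each lying in some
summand of $H_a$. Take $h=h^*\in M(A)$, and let $t$ be the maximum of its
essential spectrum on $H_a$. As $\omega_\xi$ vanishes on $M(A)\cap\K(H_a)$, we
have $\omega_\xi(h)\le t$. The spectral subspace of $h$ for
$(t-\varepsilon,\infty)$ is infinite dimensional, and is the direct sum of its
intersections with the summands. An orthonormal sequence chosen from these
intersections yields $\psi\in E$ with $\psi(h)\ge t-\varepsilon$.

By the Hahn--Banach theorem $\omega_\xi$ is in the closed convex hull of $E$.
It is pure, so Milman's theorem puts it in $E$, say
$\omega_\xi=\lim\omega_{\zeta_\alpha}$. By Kadison transitivity there is a
unitary $u\in M(A)$ with $u\xi=\eta$. The pairs $(\zeta_\alpha,u\zeta_\alpha)$
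show that $(\omega_\xi,\omega_\eta)\in\Omega_0$.
\end{proof}

\begin{theorem}\label{weak}
For every elementary operator $T$ on a $C^*$-algebra $A$,
\[
\|T\|_w=\max\{f_T(\phi_1,\phi_2):(\phi_1,\phi_2)\in\Omega(A)\},
\]
where the maximum of the empty set is $0$.
\end{theorem}

\begin{proof}
Suppose $\|T\|_w>t\ge0$. For a projection $e\in\K(A)$, the operator
$x\mapsto(1-e)(Tx)(1-e)$ differs from $T$ by a weakly compact operator, so its
norm exceeds $t$. By Lemma~\ref{basic} there is an admissible pair
$(\xi_e,\eta_e)$, annihilated by $e$, with
$f_T(\omega_{\xi_e},\omega_{\eta_e})>t$. The projections $e$ form an
approximate unit of $\K(A)$. So a cluster point of this net of pairs of states
lies in $\Omega(A)$, and $f_T\ge t$ there. This proves $\le$.

Conversely, let $W\colon A\to A$ be weakly compact and let
$(\phi_1,\phi_2)\in\Omega(A)$. Choose $(\xi_\alpha,\eta_\alpha)$ by
Lemma~\ref{null} and define $z_\alpha$ by \eqref{z}. The net $(z_\alpha)$ is
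bounded and tends to $0$ in the strong* topology on $H_a$. Fix $\varepsilon>0$
and put
\[
x_\alpha=z_\alpha(z_\alpha^*z_\alpha+\varepsilon^2)^{-1/2}.
\]
These are contractions in the atomic summand of $A^{**}$, and
\[
x_\alpha^*x_\alpha+x_\alpha x_\alpha^*\le
\varepsilon^{-2}(z_\alpha^*z_\alpha+z_\alpha z_\alpha^*).
\]
Hence $x_\alpha\to0$ in the $\sigma$-strong* topology.

By Akemann's theorem (\cite{Ak}; see \cite[\S III.5]{Tak}), a bounded
$\sigma$-strong* null net in a von Neumann algebra tends to zero uniformly on
relatively weakly compact subsets of the predual. The image under $W^*$ of the
unit ball of $A^*$ is such a set, so $\|W^{**}x_\alpha\|\to0$. On the other
hand, $z_\alpha$ has at most $\ell$ nonzero singular values $s_i$, and
\[
\|T^{**}x_\alpha\|\ge\trace(x_\alpha z_\alpha^*)
=\sum_i\frac{s_i^2}{\sqrt{s_i^2+\varepsilon^2}}
\ge f_T(\omega_{\xi_\alpha},\omega_{\eta_\alpha})-\ell\varepsilon .
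\]
Thus $\|T-W\|\ge f_T(\phi_1,\phi_2)-\ell\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{corollary}\label{wc}
For $T$ of length at most $\ell$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is weakly compact.
\item $f_T$ vanishes on $\Omega(A)$.
\item $Tx=\sum_{j=1}^\ell(c_jxd_j+d_j'xc_j')$ for some $c_j,c_j'\in\K(A)$ and
$d_j,d_j'\in\prod_\pi\mathcal B(H_\pi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{weak} gives (i)$\iff$(ii). Also (iii) implies (i), since $\K(A)$ is
an ideal of $\prod_\pi\mathcal B(H_\pi)$ and so each term factors through a
weakly compact multiplication.

Assume (ii). We adapt the proof of \cite[Theorem 3.1]{T07}. If $\pi(\K(A))=0$
then $T_\pi=0$. For each $\varepsilon>0$ only finitely many $\pi$ have
$\|T_\pi\|>\varepsilon$, because sequences of unit vectors from distinct
summands are weakly null.

Fix $\pi$ with $T_\pi\ne0$. By (ii), $f_T$ tends to zero along weakly null nets
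of admissible pairs in $H_\pi$. By \cite[Theorem 3.3]{T07}, $T_\pi$ is then a
sum of terms each having a compact coefficient. So its coefficient tensor
vanishes in the algebraic tensor square of the Calkin algebra. By Haagerup's
theorem (see \cite[5.4.7]{AM} and the proof of \cite[Theorem 3.1]{T07}) we can
write $T_\pi x=\sum_{j=1}^\ell a_j'xb_j'$ with
\[
\Big\|\sum a_j'a_j'^*\Big\|=\Big\|\sum b_j'^*b_j'\Big\|
=\|T_\pi\|_{cb}\le\sqrt\ell\,\|T_\pi\| .
\]
A scalar unitary change of the two tuples preserves this. It lets us assume
that $a_1',\dots,a_n'$ are compact and that the other $a_j'$ are linearly
independent modulo the compacts. Then $b_{n+1}',\dots,b_\ell'$ are compact.
Pad with zeros and take direct sums over $\pi$. The norms of the coefficients
tend to zero as $\pi$ leaves finite sets, so (iii) follows.
\end{proof}

For $A=\BH$ the coefficients $d_j,d_j'$ can be taken in $M(A)$
\cite[Theorem 3.3]{T07}. In general they cannot, however many terms are allowed.

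\begin{example}\label{counter}
Let $H_n=L^2[0,1]$ for $n\ge1$, let $v$ be multiplication by the variable, and
fix a unit vector $\theta\in L^2[0,1]$. On $\bigoplus_nH_n$ put
\[
a=\bigoplus_n v/n,\qquad b=\bigoplus_n\theta\otimes\theta^* .
\]
Let $J$ be the $c_0$ direct sum of the $\K(H_n)$, and let $A$ be the separable
unital $C^*$-algebra generated by $1$, $a$, $b$ and $J$. Its representations on
the $H_n$ are irreducible, inequivalent and jointly faithful, so $\K(A)=J$.

The operator $Tx=axb$ is weakly compact. Indeed, keeping only the first $N$
components of $b$ gives an element of $J$ and changes $T$ by at most $1/N$.

Suppose that $Tx=\sum_{i=1}^N(c_ixd_i+d_i'xc_i')$ with $c_i,c_i'\in J$ and
$d_i,d_i'\in A$. We denote components by a second subscript. Since
$A\subset C^*(1,a)+\prod_n\K(H_n)$, there are $h_i\in C[0,1]$ such that
$d_{i,n}'-h_i(v/n)$ is compact for every $n$. Take
$x=\zeta\otimes\theta^*\in\K(H_n)$ and apply both expressions for $Tx$ to
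$\theta$. As $\zeta$ is arbitrary,
\[
v/n=\sum_i\langle d_{i,n}\theta,\theta\rangle c_{i,n}
+\sum_i\gamma_{i,n}d_{i,n}',\qquad
\gamma_{i,n}=\langle c_{i,n}'\theta,\theta\rangle .
\]
The essential spectrum of $v/n$ is $[0,1/n]$, so
\[
t=\sum_{i=1}^N\gamma_{i,n}h_i(t)\qquad(0\le t\le1/n).
\]
Now the set of $\gamma\in\IC^N$ for which $\sum\gamma_ih_i(t)=t$ on some
neighbourhood of $0$ in $[0,1]$ is an affine subspace. It is therefore closed,
and it does not contain $0$. But it contains every $(\gamma_{i,n})_i$, and these
vectors tend to $0$ because $c_i'\in J$. This is a contradiction.
\end{example}

We conjecture that $C(\ell,k)=\sqrt{\ell/k}$ for all $k\le\ell$. This holds for
$k=1$ by \cite{T07}. By Theorem~\ref{constants} it holds for $k\ge\ell/2$, and
it holds asymptotically as $\ell/k\to\infty$, uniformly in $k$. The first case
our results leave undecided is $\ell=5$, $k=2$.

\bigskip\noindent
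\textbf{Keywords:} Elementary operator; completely bounded norm; tracial
geometric mean; weak compactness\\
2020 Mathematics Subject Classification: 47B47, 46L07, 47B07

\end{document}
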